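\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\R}{\mathbb R}

\title{Steep Switches and the Cyclicity of Hyperbolic Polycycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The local Hilbert--Arnold problem asks how many limit cycles can be born from a polycycle in a generic $n$-parameter family of planar vector fields. For polycycles with elementary vertices, the available estimates are linear in $n$ from below and $2^{25n^2}$ from above. We show that the true growth is faster than quadratic. For all large $n$ there is an open class of polycycles with $n$ hyperbolic saddles which generate at least $c(n/\log n)^{\omega}$ hyperbolic limit cycles in every transversal unfolding, where $\omega=(3+\sqrt5)/2\approx2.618$. We design a return map from weak fluxes gated by steep switches of Hill type, and realise it by relating the $n$ separatrix splittings to one small parameter through a power law. The fluxes are individually tame. Their sum oscillates because of an exact cancellation, which can be applied recursively.
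\end{abstract}

\noindent\textbf{Key words.} Hilbert--Arnold problem, polycycles, cyclicity, limit cycles, switching, multiple scales

\noindent\textbf{AMS subject classifications.} 34C07, 34C23, 34C37, 34E15, 37G15

\section{Introduction}

A planar oscillation which passes close to several equilibria is governed by a list of small quantities of very different sizes. The organising object is a \emph{polycycle}, that is, a closed chain of equilibria and connecting orbits. The number of limit cycles which it can generate is its \emph{cyclicity}. Estimating the cyclicity in generic $n$-parameter families is the local Hilbert--Arnold problem, the smooth counterpart of Hilbert's sixteenth problem \cite{Il,Rou}. We write $\mathcal E(n)$ for the largest cyclicity, in such families, of a polycycle with at least one connection whose vertices are \emph{elementary}, meaning that each has a non-zero eigenvalue.

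There is a wide gap between the known estimates. Ilyashenko and Yakovenko \cite{IY} proved that $\mathcal E(n)$ is finite, and Kaloshin \cite{Ka} obtained $\mathcal E(n)\le2^{25n^2}$. The bound is polynomial in $n$ if the number of vertices is held fixed \cite{KS}. See also \cite{Mo,Pa} for hyperbolic polycycles and the associated equations in nested powers. In the other direction, $n$ saddles can generate $n$ cycles \cite{Re,BGS}, and four saddles can generate five \cite{JKM}. Every lower bound known to us is linear in $n$, and we know of no earlier result that excludes $\mathcal E(n)=O(n)$. Linear growth is a natural guess: there are only $n$ parameters, and a cycle born from a generic polycycle with $n$ hyperbolic saddles has multiplicity at most $n$ \cite{Du}.

Neighbouring questions have advanced quickly. The preprint \cite{OAI} gives a uniform bound for the number of limit cycles of polynomial fields of degree $d$, and \cite{HA} derives uniform finiteness for generic smooth families from it. The lower bound of order $d^2\log d$ in \cite{CL} was improved in \cite{QS,LQS}, and Lundberg \cite{Lu} has reached order $d^4$, which is quadratic in the number of coefficients. These lower bounds are for general polynomial fields and do not concern $\mathcal E(n)$.

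Our aim is to prove that
\begin{equation}\label{eq:main}
\mathcal E(n)\ge c\,(n/\log n)^{\omega},\qquad \omega=\frac{3+\sqrt5}{2},
\end{equation}
using only hyperbolic saddles. Our switches and scaling law resemble those in work of Jelbart, Pages, Kirk, Sneyd and Wechselberger on calcium oscillations \cite{JPKSW}. They view a model as a sum of fluxes, attach small parameters both to slow rates and to steep Hill-type switches, and tie these parameters to a single $\epsilon$ by a power law. We first design a switched sum of fluxes with many zeros, and then find a scaling regime in which it is the displacement map of a polycycle.

Section \ref{sec:outline} describes the method and Section \ref{sec:model} the unfoldings. Section \ref{sec:derive} reduces the problem to the design of a singular limit. Section \ref{sec:analysis} carries out the design and contains the main result, Theorem \ref{thm:main}. We conclude in Section \ref{sec:disc}. The limit computations are collected in the Appendices.

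\section{Outline of the method}\label{sec:outline}

Our steps parallel those in \cite{JPKSW}.
\begin{enumerate}
\item[(I)] \emph{Normalise the saddle passages.} A passage acts as a power map, and extreme powers imitate $\exp$ and $\log$. Return maps become words in these two functions, with one letter per saddle.
\item[(IIa)] \emph{Associate a small parameter to the fluxes.} For words near the identity, composition becomes addition. We assign to each flux a cost, which counts letters.
\item[(IIb)] \emph{Associate small parameters to switches.} A few more letters confine a flux to a prescribed interval.
\item[(III)] \emph{Relate the splittings.} All separatrix splittings are scaled with powers of one parameter $\epsilon$, so that the rescaled return map converges to a prescribed word.
\item[(IV)] \emph{Analyse the singular limit.} We construct a flux with $m-1$ sign changes and cost $O(m^{1/\omega}\log m)$.
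\end{enumerate}

\begin{remark}
The parameters in (I)--(IIb) are fixed before $\epsilon\to0$. They determine the eigenvalue ratios of the saddles and the constants in the scaling law.
\end{remark}

\begin{remark}
Several ingredients are classical. Replication by Chebyshev maps is a form of the folding construction in \cite{CL}; see \cite{EKM}. Identity \eqref{eq:trace} is the multisection of a Fourier series, and sums of this kind over the roots of a polynomial are studied as zero-dimensional Abelian integrals \cite{GM}. Our switch is the usual logarithmic smoothing of a maximum. The new step is Proposition \ref{prop:rec}, which combines these with switching.
\end{remark}

\section{The model}\label{sec:model}

Let $v_\mu$, $\mu\in(\R^n,0)$, be a $C^\infty$ family of vector fields on the sphere. Suppose that $v_0$ has a polycycle $\Gamma$ consisting of distinct hyperbolic saddles $O_1,\dots,O_n$ and orbits $\Gamma_i$ from $O_i$ to $O_{i+1}$, with indices modulo $n$. Its cyclicity is the least $N$ such that, for some neighbourhood of $\Gamma$ and all small $\mu$, the field $v_\mu$ has at most $N$ limit cycles in that neighbourhood.

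The \emph{ratio} $r_i(\mu)>0$ is the modulus of the stable eigenvalue at $O_i$ divided by the unstable eigenvalue. We write $r_i=r_i(0)$. The \emph{side} $s_i$ is $+1$ or $-1$ according as the hyperbolic sector between $\Gamma_{i-1}$ and $\Gamma_i$ lies to the left or to the right of $\Gamma$. As in \cite{IY,Ka}, the sides need not agree.

Take a section $\Sigma_i$ transverse to $\Gamma_{i-1}$. Give it a coordinate which increases to the left and vanishes on the stable separatrix of the continuation of $O_i$. The unstable separatrix of this saddle meets $\Sigma_{i+1}$ at a point $\beta_i(\mu)$, the \emph{splitting}. We call the unfolding \emph{transversal} if $\mu\mapsto\beta$ is a local diffeomorphism, and we then use $\beta$ as the parameter.

Put $P_r(x)=\operatorname{sgn}(x)|x|^r$. We use the standard asymptotics of the Dulac map \cite{Mo,Rou,MV}. For small $\beta$ and small $x$ with $s_ix>0$, the transition $\Sigma_i\to\Sigma_{i+1}$ is
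\begin{equation}\label{eq:dulac}
\Delta_i(x;\beta)=\beta_i+P_{r_i(\beta)}(x)\bigl(C_i(\beta)+u_i(x;\beta)\bigr).
\end{equation}
Here $r_i(\beta)$ is smooth, $C_i>0$ and $u_i$ are continuous, and $u_i$ and $x\,\partial_xu_i$ tend to $0$ as $x\to0$, uniformly in $\beta$.

\section{Deriving a singular perturbation problem}\label{sec:derive}

\subsection*{Step (I): Normalise the saddle passages}

A \emph{word of length $k$} is a composition of invertible affine maps and $k$ letters, each letter being $\exp$ or $\log|\cdot|$. It is always considered on an open interval where no argument of a logarithm vanishes. A word is an analytic diffeomorphism onto its image, and its inverse is a word of the same length. The maps $|x|^r$, for real $r\ne0$, are words of length two on either half-line. Hence a M\"obius map is a word of length at most two away from its pole.

A \emph{power word} with ratios $r_1,\dots,r_k>0$ and sides $s_1,\dots,s_k$ is a map
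\begin{equation}\label{eq:power}
W=W_k\circ\dots\circ W_1,\qquad W_i(\xi)=a_iP_{r_i}(\xi)+b_i,\quad a_i>0,
\end{equation}
on a compact interval on which the argument of each $W_i$ is non-zero and has sign $s_i$. A fixed point is \emph{simple} if it is interior and $W'\ne1$ there.

\begin{lemma}\label{lem:power}
Let $f$ be an increasing word of length at most $k$, where $k\ge1$. Suppose that $f(x)-x$ has strictly alternating signs at $x_0<\dots<x_Z$. Then some power word with $k$ ratios has at least $Z$ simple fixed points.
\end{lemma}

\begin{proof}
As $R\to\infty$ we have $(1+x/R)^R\to e^x$ and $R(|x|^{1/R}-1)\to\log|x|$, locally uniformly on their domains. We may therefore replace each letter by a map $P_r$ between two affine maps, keeping the signs at the points $x_j$. Inserting copies of $P_1$ between opposite large translations brings the number of powers to $k$.

Since $P_r$ is odd, all reversals of orientation can be moved into the last affine map. That map is then increasing, because $f$ is. Conjugation by the first affine map gives the form \eqref{eq:power}. Finally, by Sard's theorem, adding a suitable small constant to $b_k$ makes all interior fixed points simple. One remains between each consecutive pair of the $Z+1$ points.
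\end{proof}

\subsection*{Step (IIa): Associate a small parameter to the fluxes}

A \emph{flux} is a real function $V$ on an open interval $J$, defined up to its values at finitely many points. We regard it as the vector field $V\partial_x$, so its pull-back by a map $\varphi$ is
\[
\varphi^*V=(V\circ\varphi)/\varphi'.
\]
We write $\cost(V)\le c$ if there is a finite set $S\subset J$ with the following property. For every finite $X\subset J\setminus S$ and every $\delta>0$, there is a family $\Phi_\eta$ of words of length at most $c$ such that:
\begin{itemize}
\item for small $|\eta|$ the words are defined on a common open interval containing $X$, and $\Phi_\eta(x)$ is smooth in $(\eta,x)$;
\item $\Phi_0$ is the identity, and $\bigl|\partial_\eta\Phi_\eta(x)|_{\eta=0}-V(x)\bigr|<\delta$ for $x\in X$.
\end{itemize}
Translations show that constants have cost zero. Composing two families and rescaling $\eta$ gives
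\begin{equation}\label{eq:sum}
\cost(aV+\tilde a\tilde V)\le\cost(V)+\cost(\tilde V),\qquad a,\tilde a\in\R.
\end{equation}

\subsection*{Step (IIb): Associate small parameters to switches}

The basic switch is the word of length two
\begin{equation}\label{eq:switch}
h_{R,a}(x)=a+R^{-1}\log\bigl(1+e^{R(x-a)}\bigr).
\end{equation}
Its derivative is the Hill function $z^R/(z^R+e^{Ra})$ of $z=e^x$, which becomes a step as $1/R\to0$.

A \emph{piecewise word} is a strictly increasing function $\varphi$, defined on an interval with finitely many breakpoints removed, which is a word on each remaining subinterval. Jumps are allowed. If the pieces have lengths $c_1,\dots,c_p$, we put $|\varphi|=\sum_l(c_l+16)$.

\begin{lemma}\label{lem:glue}
Let $\varphi$ be a piecewise word, and let $X$ be a finite subset of its domain. There are words of length at most $|\varphi|$, each defined on an interval containing $X$, whose values and first derivatives on $X$ converge to those of $\varphi$.
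\end{lemma}

The proof is given in Appendix \ref{app:switch}. It yields two rules for computing costs.

\begin{lemma}\label{lem:rules}
\begin{enumerate}
\item[(i)] If $\varphi$ is a piecewise word with values in the interval of $V$, then $\cost(\varphi^*V)\le\cost(V)+2|\varphi|$.
\item[(ii)] If $\varphi$ is a word of length $c$ on a subinterval $J'\subset J$, then the flux equal to $1/\varphi'$ on $J'$ and to zero elsewhere has cost at most $2c+96$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $X$ avoid the breakpoints and the finitely many preimages of the exceptional set of $V$. Choose a family $\Phi_\eta$ for $V$ on $\varphi(X)$, and let $\tilde V=\partial_\eta\Phi_\eta|_{\eta=0}$. This function is continuous on an open interval containing $\varphi(X)$. Now choose a word $f$ from Lemma \ref{lem:glue}. If the approximation is good enough, $f^{-1}\circ\Phi_\eta\circ f$ is defined on an interval containing $X$ for small $|\eta|$. Its $\eta$-derivative at zero is $f^*\tilde V$, which is as close to $\varphi^*\tilde V$ on $X$ as we wish.

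(ii) After a change of sign, $\varphi$ is increasing. Let $X$ avoid the endpoints of $J'$. Restrict $\varphi$ to a compact subinterval of $J'$ with $X\cap J'$ in its interior, and extend it continuously with slope $\Lambda$ on both sides. This is a piecewise word $\varphi_\Lambda$ with $|\varphi_\Lambda|=c+48$. Apply (i) to the constant flux $1$. As $\Lambda\to\infty$, the values of $1/\varphi_\Lambda'$ on $X$ tend to those of the required flux.
\end{proof}

\subsection*{Step (III): Relate the splittings}

The first $n-1$ saddles supply the powers in \eqref{eq:power}. The last saddle is passed at a comparatively large distance. It then acts linearly, and compensates for the change of scale caused by the others.

\begin{proposition}\label{prop:scale}
Let $\Gamma$ have ratios $r_i$ and sides $s_i$, and put $\Pi=r_1\cdots r_{n-1}$. Assume that
\begin{equation}\label{eq:last}
(\Pi-1)(\Pi r_n-1)<0,
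\end{equation}
and that a power word $W$ with ratios $r_1,\dots,r_{n-1}$ and sides $s_1,\dots,s_{n-1}$ has $Z$ simple fixed points. Then every transversal unfolding of $\Gamma$ has parameter values $\beta(\epsilon)\to0$ at which there are at least $Z$ hyperbolic limit cycles, all tending to $\Gamma$ as $\epsilon\to0$.
\end{proposition}

The scaling law is $\beta_i=\mathrm{const}\cdot\epsilon^{r_1\cdots r_i}$ for $i\le n-2$, with separate choices for the last two splittings. The details are in Appendix \ref{app:scale}.

\section{Multiple scale analysis}\label{sec:analysis}

It remains to find a cheap flux with many sign changes. Let $T_k$ and $U_k$ be the Chebyshev polynomials of the first and second kinds, and set
\begin{equation}\label{eq:ek}
e_k(y)=(1-y^2)U_{k-1}(y),\qquad\text{so that}\qquad e_k(\cos\theta)=\sin\theta\,\sin k\theta .
\end{equation}
The polynomials $e_1,\dots,e_N$ are a basis for the polynomials of degree at most $N+1$ which vanish at $\pm1$. We distinguish the outer regime $|y|>1$, where $e_k$ has no zeros, from the inner regime $|y|<1$, where it changes sign $k-1$ times.

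\subsection{The outer regime}

Here the cost of $e_k$ is bounded independently of $k$.

\begin{lemma}\label{lem:outer}
On each of the intervals $y>1$ and $y<-1$, the function $e_k$ is a linear combination of two functions $1/\varphi'$, where each $\varphi$ is a word of length at most $8$.
\end{lemma}

\begin{proof}
For $y=\cosh\tau$ with $\tau>0$ we have $e_k=-\sinh\tau\,\sinh k\tau$. The functions $\varphi_\pm(y)=e^{\pm k\tau}$ satisfy $1/\varphi_\pm'=\pm k^{-1}e^{\mp k\tau}\sinh\tau$. Therefore
\[
e_k=\frac k2\Bigl(\frac1{\varphi_+'}+\frac1{\varphi_-'}\Bigr).
\]
Moreover $e^\tau=(1+t)/(1-t)$ with $t=\sqrt{(y-1)/(y+1)}$. Thus $\varphi_\pm$ consists of two M\"obius maps and two powers. The case $y<-1$ follows by parity.
\end{proof}

\subsection{The inner regime}

For integers $D\ge0$ and $m\ge1$, let $\mathcal C(D,m)$ be the supremum of the costs, on $(-1,1)$, of the fluxes
\begin{equation}\label{eq:Q}
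Q=\sum_{j=1}^Dc_j\,e_{jm},\qquad c_j\in\R .
\end{equation}
In particular $\mathcal C(0,m)=0$. Each function $(y+2)^j$ is a multiple of $1/\varphi'$, with $\varphi=(y+2)^{1-j}$ if $j\neq1$ and $\varphi=\log(y+2)$ if $j=1$. By \eqref{eq:sum} and Lemma \ref{lem:rules}(ii), a polynomial of degree $N$ has cost at most $100(N+1)$. Hence
\begin{equation}\label{eq:base}
\mathcal C(D,2)\le400D .
\end{equation}

We will obtain inner values from outer ones by using rotations. Let $q=2^\nu$ with $\nu\ge1$. For $y=\cos\theta$ with $0<\theta<\pi$, define
\[
R_i(y)=\cos\theta_i,\qquad\theta_i=\theta+2\pi i/q,\qquad i=0,\dots,q-1,
\]
and let
\[
B_l=\{\cos\theta:\ l\pi/q<\theta<(l+1)\pi/q\},\qquad l=0,\dots,q-1 .
\]

\begin{lemma}\label{lem:rot}
\begin{enumerate}
\item[(i)] After deleting at most one point of $(-1,1)$, the map $R_i$ is a word of length at most $10$ on each remaining interval.
\item[(ii)] $T_q$ is a word of length $2\nu$ from each $B_l$ onto $(-1,1)$, and is increasing on $B_0$.
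\item[(iii)] For each $l$, one of the $R_i$ restricts to a diffeomorphism $\rho_l:B_l\to B_0$ with $T_q\circ\rho_l=T_q$. The other $R_i$ map $B_l$ outside $B_0$.
\item[(iv)] On each $B_l$ we have $T_q^*e_k=q^{-1}e_{kq}$ and
\begin{equation}\label{eq:trace}
\sum_{i=0}^{q-1}R_i^*e_k=\begin{cases}q\,e_k&\text{if }q\mid k,\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Delete the point, if there is one, where $\sin\theta_i=0$. We have $\tan(\theta/2)=\sqrt{(1-y)/(1+y)}$. The quantity $t=\tan(\theta_i/2)$ is a M\"obius function of $\tan(\theta/2)$, and it is finite and non-zero. Finally $R_i=(1-t^2)/(1+t^2)$. This uses three M\"obius maps and two powers.

(ii) The identity $T_q(\cos\theta)=\cos q\theta$ gives the range and the monotonicity. Also, $T_q$ is the $\nu$-fold iterate of $2y^2-1$. Since $T_q'\ne0$ on $B_l$, none of the quantities being squared vanishes there.

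(iii) For $y\in B_l$, the numbers $R_i(y)$ are the $q$ distinct solutions $z$ of $T_q(z)=T_q(y)$. Exactly one lies in $B_0$. By continuity its index does not depend on $y\in B_l$.

(iv) Use $T_q'=q\sin q\theta/\sin\theta$ and $R_i'=\sin\theta_i/\sin\theta$ in \eqref{eq:ek}. The first formula gives $T_q^*e_k=q^{-1}\sin\theta\sin kq\theta$. The second gives $R_i^*e_k=\sin\theta\sin k\theta_i$, and summing over $i$ proves \eqref{eq:trace}.
\end{proof}

The idea of the next result is to compress the inner regime into a small interval $I\subset B_0$. At any point, at most one term of the sum \eqref{eq:trace} is then in its inner regime. We switch that term off and recover it from the others. The same switched fluxes serve all $q$ intervals $B_l$ at once.

\begin{proposition}\label{prop:rec}
There is an absolute constant $K_0$ such that, for all integers $D,p\ge1$ and $q=2^\nu\ge2$,
\begin{equation}\label{eq:rec}
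\mathcal C(D,pq)\le K_0\,q\,(D+\nu)+\mathcal C\bigl(\lfloor Dp/q\rfloor,\,q\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $Q$ be as in \eqref{eq:Q} with $m=pq$, and put $Q_1=\sum_jc_je_{jp}$. By Lemma \ref{lem:rot}(iv), $Q=q\,T_q^*Q_1$. Choose an increasing affine map $A$ which sends $[-1,1]$ onto an interval $I\subset B_0$. Define the polynomial $G$ by $A^*G=Q_1$. It has degree at most $Dp+1$. By Lemma \ref{lem:outer}, on either side of $I$ it is a combination of $2D$ functions $1/\varphi'$, with words $\varphi$ of length at most $8$.

\emph{The cancellation.} Let $\ell$ be the polynomial of degree at most one which agrees with $G$ at $\pm1$. Then $G-\ell$ is a combination of $e_1,\dots,e_{Dp}$. By \eqref{eq:trace},
\[
Q_2:=\sum_iR_i^*(G-\ell)
\]
is a combination of the $e_{jq}$ with $1\le j\le\lfloor Dp/q\rfloor$. Define $F=\sum_i\mathbf 1_{\{R_i\in I\}}R_i^*G$. Away from finitely many points,
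\begin{equation}\label{eq:F}
F=Q_2+\sum_iR_i^*\ell-\sum_i\mathbf 1_{\{R_i\notin I\}}R_i^*G .
\end{equation}

\emph{The cost of $F$.} Fix $i$. By Lemma \ref{lem:rot}(i), the set $\{R_i\notin I\}$ is, up to finitely many points, a union of at most four intervals. On each of them $R_i$ is a word and stays on one side of $I$. Since $R_i^*(1/\varphi')=1/(\varphi\circ R_i)'$, the $i$th term of the last sum in \eqref{eq:F} is a combination of at most $8D$ fluxes of the kind in Lemma \ref{lem:rules}(ii), with words of length at most $18$.

The function $\ell$ is a combination of $1$ and $y+2$. Hence $R_i^*\ell$ is a combination of at most four such fluxes, with words $R_i$ and $\log(R_i+2)$. Each flux counted here has cost at most $132$. By \eqref{eq:sum},
\begin{equation}\label{eq:costF}
\cost(F)\le\mathcal C\bigl(\lfloor Dp/q\rfloor,q\bigr)+132\,q\,(8D+4).
\end{equation}

\emph{Recovering $Q$.} Define $\psi$ on each $B_l$ by
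\[
\psi=\rho_l^{-1}\circ A\circ T_q .
\]
On $B_l$, the maps $\rho_l$ and $T_q$ are both increasing or both decreasing, so $\psi$ is increasing there. Also $\psi(B_l)\subset B_l$. Thus $\psi$ is a piecewise word, with $|\psi|\le q(2\nu+26)$.

On $\psi(B_l)$, the map $\rho_l$ takes values in $I$, and the other $R_i$ take values outside $B_0$. Hence $F=\rho_l^*G$ there. It follows that on every $B_l$,
\[
\psi^*F=(\rho_l\circ\psi)^*G=(A\circ T_q)^*G=T_q^*Q_1=Q/q .
\]
Lemma \ref{lem:rules}(i) and \eqref{eq:costF} now give \eqref{eq:rec}.
\end{proof}

Put $\kappa=1/\omega=(3-\sqrt5)/2$. This number satisfies $1+\kappa(\kappa-2)=\kappa$.

\begin{proposition}\label{prop:cost}
There is an absolute constant $K$ such that $\mathcal C(D,m)\le K\,D\,m^\kappa\log_2m$ for all $D\ge0$ and all powers of two $m\ge2$.
\end{proposition}

\begin{proof}
Take $K=\max(400,12K_0)$ and write $m=2^k$. We may assume $D\ge1$, and we use induction on $k$. The case $k=1$ follows from \eqref{eq:base}.

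For $k\ge2$, set $\nu=\lceil\kappa k\rceil$, $q=2^\nu$ and $p=m/q$. We have $1\le\nu\le2k/3$. This is checked directly for $k=2,3$, and follows from $\kappa k+1\le2k/3$ for $k\ge4$. Also $m^\kappa\le q<2m^\kappa$. The first term in \eqref{eq:rec} is therefore at most $4K_0kDm^\kappa$. By the induction hypothesis, the second is at most
\[
K\nu\,\frac{Dm}{q^2}\,q^\kappa\le\frac23KkD\,m^{1+\kappa(\kappa-2)}=\frac23KkDm^\kappa .
\]
Their sum is at most $KkDm^\kappa$.
\end{proof}

\subsection{Existence of the limit cycles}

\begin{theorem}\label{thm:main}
Let $\omega=(3+\sqrt5)/2$. There is a constant $c>0$ such that, for every sufficiently large $n$, there are sides $s_1,\dots,s_n$ and a non-empty open set $\mathcal U\subset(0,\infty)^n$ with the following property.

Let $\Gamma$ be any polycycle with $n$ hyperbolic saddles which has these sides and has ratios in $\mathcal U$. Then every transversal unfolding of $\Gamma$ contains fields, for arbitrarily small parameter values, with at least
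\[
c\,(n/\log n)^\omega
\]
hyperbolic limit cycles in any prescribed neighbourhood of $\Gamma$.

Such unfoldings occur in a non-empty open set of smooth $n$-parameter families on the sphere. In particular \eqref{eq:main} holds.
\end{theorem}

\begin{proof}
Let $m$ be the largest power of two with $Km^\kappa\log_2m\le n-1$. Then $\log_2m=O(\log n)$, and maximality gives $m-1\ge c(n/\log n)^\omega$ for large $n$.

By Proposition \ref{prop:cost} with $D=1$, the flux $e_m$ has cost at most $n-1$ on $(-1,1)$. By \eqref{eq:ek}, we can choose $m$ points outside its exceptional set at which its signs strictly alternate. Take a family $\Phi_\eta$ which approximates $e_m$ well enough at these points to have the same signs. For small $\eta>0$, the word $\Phi_\eta$ is increasing and $\Phi_\eta(x)-x$ alternates in sign at the chosen points.

Lemma \ref{lem:power} gives a power word with $n-1$ ratios and $m-1$ simple fixed points. These fixed points persist, with the same sides, under small changes of the ratios. We can therefore arrange that $\Pi\ne1$, and then choose $r_n$ to satisfy \eqref{eq:last}. The side $s_n$ is arbitrary. Both hypotheses of Proposition \ref{prop:scale} hold on an open neighbourhood $\mathcal U$ of $(r_1,\dots,r_n)$, which proves the assertion about limit cycles.

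Appendix \ref{app:exist} supplies the open set of families. Every residual set of families meets it, so the bound applies to $\mathcal E(n)$.
\end{proof}

\begin{remark}
If $Dp<q$, then $Q_2=0$ in \eqref{eq:F}. A single application of Proposition \ref{prop:rec}, with $D=1$ and $p=q/2$, thus produces about $q^2/2$ cycles from $O(q\log q)$ saddles. The gain beyond the exponent two comes from allowing $Q_2\ne0$ and treating it by the same procedure.
\end{remark}

\section{Discussion and Conclusion}\label{sec:disc}

We have shown that the cyclicity of an elementary polycycle in a generic family admits no linear or quadratic bound in the number of parameters. This happens for the least degenerate polycycles, with $n$ hyperbolic saddles and exactly $n$ parameters. No resonance among the ratios is needed, because $\mathcal U$ is open. In view of \cite{Du}, the cyclicity can be much larger than the multiplicity of any single cycle in the unfolding.

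Both kinds of small parameter distinguished in \cite{JPKSW} have counterparts here. Weak rates made the return map additive, so that an exact linear identity could be applied. Steep switches allowed each term of that identity to be removed precisely where it is expensive. The scaling law then transferred the resulting word to every transversal unfolding.

Theorem \ref{thm:main} does not determine the order of growth of $\mathcal E(n)$. We have no reason to think that $\omega$ is optimal, and the gap to the upper bound in \cite{Ka} remains large. The construction does not control the sides $s_i$, so it gives no bound for the subclass of monodromic polycycles, in which all sides agree. The set $\mathcal U$ results from successive limits, and we have not estimated its size.

\appendix

\section{Proof of Lemma \ref{lem:glue}}\label{app:switch}

\emph{One switch.} Let $f$ be an increasing word of length $c$ on a neighbourhood of $[a,b]$, and put $a'=f(a)$. The map $h_{R,a}$ in \eqref{eq:switch} sends $\R$ onto $(a,\infty)$. For large $R$, the word
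\[
f_R=h_{R,a'}^{-1}\circ f\circ h_{R,a}
\]
has length $c+4$ and is defined on a neighbourhood of $(-\infty,b]$. To the right of their thresholds, both outer factors tend to the identity. Thus $f_R\to f$ in $C^1$, locally uniformly on $(a,b]$.

For $x<a$, put $w=e^{R(x-a)}$ and $z=f(h_{R,a}(x))$. Locally uniformly in $x$,
\[
h_{R,a}'(x)=w(1+o(1)),\qquad R(z-a')=f'(a)\,w\,(1+o(1)).
\]
We also have
\[
h_{R,a'}^{-1}(z)=a'+R^{-1}\log\bigl(e^{R(z-a')}-1\bigr),\qquad
(h_{R,a'}^{-1})'(z)=\frac1{1-e^{-R(z-a')}} .
\]
It follows that $f_R(x)\to a'+x-a$ and $f_R'(x)\to1$.

Apply the mirror image of this construction to $f_R$ at $b$, and take a diagonal sequence. We obtain words of length $c+8$, defined on all of $\R$. Away from $a$ and $b$ they converge in $C^1$, locally uniformly, to the map which equals $f$ on $[a,b]$ and continues with slope one on both sides.

\emph{Several pieces.} Restrict each of the $p$ pieces of $\varphi$ to a compact interval whose interior contains its points of $X$. Join consecutive pieces by increasing affine maps. This gives a continuous increasing map $\tilde\varphi$ with nodes $t_0<\dots<t_N$, where $N=2p-1$. It agrees with $\varphi$ near $X$, and no node belongs to $X$.

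Let $g_l$ be the identity for $x\le t_{l-1}$, equal to $t_{l-1}+\tilde\varphi(x)-\tilde\varphi(t_{l-1})$ on $[t_{l-1},t_l]$, and continued with slope one. On $[t_0,t_N]$ we have
\[
\tilde\varphi=\tilde\varphi(t_0)-t_0+g_1\circ g_2\circ\dots\circ g_N .
\]
Indeed, a point of $(t_{l-1},t_l)$ is fixed by $g_N,\dots,g_{l+1}$, is moved by $g_l$, and is then translated by the remaining maps. At no stage does it lie at a breakpoint of the map being applied.

Replacing each $g_l$ by the approximating words above therefore gives convergence of values and derivatives on $X$. The total length is at most $\sum_lc_l+8(2p-1)\le|\varphi|$. \qed

\section{Proof of Proposition \ref{prop:scale}}\label{app:scale}

Write $W$ as in \eqref{eq:power} with $k=n-1$, and let $J$ be its interval. Define positive scales $\lambda_i$ and $d$ by
\[
\lambda_1=\epsilon,\qquad
\lambda_{i+1}=\frac{C_i(0)}{a_i}\lambda_i^{r_i}\quad(1\le i\le n-1),\qquad
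r_nC_n(0)\,d^{\,r_n-1}\lambda_n=\epsilon .
\]
Condition \eqref{eq:last} implies $r_n\ne1$, so $d$ is well defined. Up to positive constants,
\[
\lambda_n=\epsilon^{\Pi},\qquad d=\epsilon^{\chi},\qquad\chi=\frac{1-\Pi}{r_n-1}.
\]
If $\Pi<1$, condition \eqref{eq:last} says that $r_n>1/\Pi$. If $\Pi>1$, it says that $r_n<1/\Pi$. In both cases $0<\chi<\Pi$. Hence $d\to0$ and $\lambda_n/d\to0$ as $\epsilon\to0$.

Set
\[
\beta_i=b_i\lambda_{i+1}\quad(i\le n-2),\qquad\beta_{n-1}=b_{n-1}\lambda_n+s_nd,
\]
and choose $\beta_n$ so that $\Delta_n(s_nd;\beta)=0$. This is possible by the intermediate value theorem. Indeed, for $|\beta_n|\le d^{\,r_n/2}$, formula \eqref{eq:dulac} gives $\Delta_n(s_nd;\beta)=\beta_n+O(d^{\,3r_n/4})$, which has opposite signs at the two endpoints.

Every $\beta_i$ is bounded by a positive power of $\epsilon$. Therefore $(r_i(\beta)-r_i)\log\epsilon\to0$, and so $\lambda_i^{r_i(\beta)-r_i}\to1$ and $d^{\,r_n(\beta)-r_n}\to1$. By \eqref{eq:dulac},
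\begin{align*}
\lambda_{i+1}^{-1}\,\Delta_i(\lambda_i\xi;\beta)&\to W_i(\xi)\qquad(i\le n-2),\\
\lambda_n^{-1}\bigl(\Delta_{n-1}(\lambda_{n-1}\xi;\beta)-s_nd\bigr)&\to W_{n-1}(\xi),
\end{align*}
in $C^1$ on compact subsets of the respective half-lines $s_i\xi>0$.

The last passage, rescaled, is the map $\xi\mapsto\epsilon^{-1}\Delta_n(s_nd+\lambda_n\xi;\beta)$. It is defined on any given compact set for small $\epsilon$, and it vanishes at $\xi=0$. Its derivative is
\[
\epsilon^{-1}\lambda_n\,r_nC_n(0)\,d^{\,r_n-1}(1+o(1))=1+o(1),
\]
uniformly on compact sets. It therefore tends to the identity in $C^1$.

Consequently the return map on $\Sigma_1$, in the coordinate $\xi=x/\epsilon$, is defined on $J$ for small $\epsilon$ and tends to $W$ in $C^1(J)$. The $Z$ simple fixed points persist and give $Z$ distinct hyperbolic limit cycles. Their intersections with every $\Sigma_i$ tend to $\Gamma$, and $\beta\to0$. Hence the cycles tend to $\Gamma$. \qed

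\section{Existence of the unfoldings}\label{app:exist}

Let arbitrary sides and ratios be given. Draw an oriented simple closed curve in the plane which is smooth except at $n$ right-angled corners. Make it straight near each corner, turning left at the $i$th corner if $s_i=+1$ and right otherwise.

Near that corner take coordinates $(X,Y)$ in which the incoming side is the positive $X$-axis and the outgoing side is the positive $Y$-axis, and use the field $-r_iX\partial_X+Y\partial_Y$. Along each open arc use a non-vanishing field tangent to the arc in its given direction. A partition of unity produces a smooth field $v_0$ on the sphere with the required polycycle.

Now add $\sum_i\mu_iw_i$, where $w_i$ is a transverse field multiplied by a non-negative bump function, supported in a small flow box on $\Gamma_i$. The matrix $\partial\beta/\partial\mu$ at $\mu=0$ is diagonal with non-zero diagonal entries, so the unfolding is transversal.

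Hyperbolic saddles and compact arcs of their separatrices depend smoothly on the field. By the implicit function theorem, every sufficiently close smooth family has a nearby parameter value at which all $n$ splittings vanish. The resulting polycycle has the same sides and nearby ratios, and is unfolded transversally. Starting from ratios in $\mathcal U$ gives the open set of families in Theorem \ref{thm:main}. \qed

\begin{thebibliography}{99}
\bibitem{BGS} C.~Buzzi, A.~Gasull and P.~Santana, \emph{On the cyclicity of hyperbolic polycycles}, J. Differential Equations 429 (2025).
\bibitem{CL} C.~J. Christopher and N.~G. Lloyd, \emph{Polynomial systems: a lower bound for the Hilbert numbers}, Proc. Roy. Soc. London Ser. A 450 (1995), 219--224.
\bibitem{Du} A.~V. Dukov, \emph{Multiplicities of limit cycles appearing after perturbations of hyperbolic polycycles}, Sb. Math. 214 (2023).
\bibitem{EKM} O.~Eshkobilov, S.~Kadyrov and K.~Mamayusupov, \emph{Limit-cycle replication via Chebyshev pullbacks and a quadratic ceiling for separable schemes}, arXiv:2604.12883.
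\bibitem{GM} L.~Gavrilov and H.~Movasati, \emph{The infinitesimal 16th Hilbert problem in dimension zero}, Bull. Sci. Math. 131 (2007), 242--257.
\bibitem{HA} \emph{The Hilbert--Arnold problem: uniform finiteness of limit cycles in generic families of smooth vector fields on the sphere}, arXiv:2612.11525.
\bibitem{Il} Yu.~Ilyashenko, \emph{Centennial history of Hilbert's 16th problem}, Bull. Amer. Math. Soc. 39 (2002), 301--354.
\bibitem{IY} Yu.~Ilyashenko and S.~Yakovenko, \emph{Finite cyclicity of elementary polycycles in generic families}, in Concerning the Hilbert 16th Problem, Amer. Math. Soc. Transl. Ser. 2, 165 (1995), 21--95.
\bibitem{JKM} A.~Jacquemard, F.~Z. Khechichine and A.~Mourtada, \emph{Algorithmes formels appliqu\'es \`a l'\'etude de la cyclicit\'e d'un polycycle alg\'ebrique g\'en\'erique \`a quatre sommets}, Nonlinearity 10 (1997), 19--53.
\bibitem{JPKSW} S.~Jelbart, N.~Pages, V.~Kirk, J.~Sneyd and M.~Wechselberger, \emph{Process-oriented geometric singular perturbation theory and calcium dynamics}, arXiv:2104.07304.
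\bibitem{KS} P.~I. Kaleda and I.~V. Shchurov, \emph{Cyclicity of elementary polycycles with fixed number of singular points in generic $k$-parameter families}, St. Petersburg Math. J. 22 (2011), 557--571.
\bibitem{Ka} V.~Kaloshin, \emph{The existential Hilbert 16-th problem and an estimate for cyclicity of elementary polycycles}, Invent. Math. 151 (2003), 451--512.
\bibitem{LQS} J.~Liu, C.~Qin and X.~Sun, \emph{A power lower bound for the Hilbert numbers of planar polynomial vector fields}, arXiv:2611.37789.
\bibitem{Lu} E.~Lundberg, \emph{A quartic lower bound for the Hilbert number}, arXiv:2612.01169.
\bibitem{MV} D.~Mar\'in and J.~Villadelprat, \emph{Asymptotic expansion of the Dulac map and time for unfoldings of hyperbolic saddles: general setting}, J. Differential Equations 275 (2021), 684--732.
\bibitem{Mo} A.~Mourtada, \emph{Cyclicit\'e finie des polycycles hyperboliques de champs de vecteurs du plan: mise sous forme normale}, Lecture Notes in Math. 1455, Springer, 1990, 272--314.
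\bibitem{OAI} OpenAI, \emph{Uniform bounds for planar polynomial limit cycles}, preprint, github.com/openai/math, 2026.
\bibitem{Pa} D.~Panazzolo, \emph{Solutions of the equation $a_n+(a_{n-1}+\cdots(a_2+(a_1+x^{r_1})^{r_2}\cdots)^{r_n}=bx$}, S\~ao Paulo J. Math. Sci. 18 (2024).
\bibitem{QS} C.~Qin and X.~Sun, \emph{Hierarchical Melnikov realization: logarithmic factor improvement to Hilbert number lower bounds}, arXiv:2610.12218.
\bibitem{Re} J.~W. Reyn, \emph{Generation of limit cycles from separatrix polygons in the phase plane}, Lecture Notes in Math. 810, Springer, 1980, 264--289.
\bibitem{Rou} R.~Roussarie, \emph{Bifurcations of Planar Vector Fields and Hilbert's Sixteenth Problem}, Progr. Math. 164, Birkh\"auser, 1998.
\end{thebibliography}

\end{document}
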